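\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Critical Branching Processes with Killing in Arbitrary Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N$ be the number of particles of a critical branching Markov process that are killed on leaving a domain, and let $\tau$ be the exit time of a single particle. For any motion and any domain such that the tail of $\tau$ is of power order, we prove under a moment condition that $\Prob(N=k)\asymp k^{-2}\,\Prob(\tau>k)$, and that the asymptotic behavior of $\Prob(N=k)$ depends on the offspring distribution only through its variance. For Brownian motion in a cone we obtain a sharp asymptotic formula. The proofs rest on inequalities for branching Markov chains whose constants do not depend on the motion. These also show that, for aperiodic offspring distributions with an exponential moment, the analytic continuation required by singularity analysis always exists.
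\end{abstract}

\section{Introduction}

In a \emph{branching Markov process}, particles move as independent copies of a Markov process $\xi$. Each particle is replaced at rate $1$ by a random number $L$ of offspring, which start from the position of their parent. We call the process \emph{critical} if $L$ has mean $1$ and variance $\sigma^2\in(0,\infty)$. Suppose that particles are killed when they leave an open set $D$, and that the exit time $\tau$ of $\xi$ from $D$ is finite. In the critical case the number $N$ of killed particles then has mean $1$, whatever the motion and the domain may be. The geometry shows up in the probability that $N$ takes a large value $k$.

This probability has been studied closely on the half-line. For supercritical processes that drift toward the barrier, the subject goes back to Kesten \cite{K78}. Conjectures of Aldous on the total progeny were settled by Addario-Berry and Broutin \cite{AB11} and by A\"id\'ekon, Hu and Zindy \cite{AHZ13}. Maillard \cite{M13} found the asymptotics of $\Prob(N=k)$ for Brownian motion with drift, assuming that $L$ has an exponential moment. For critical branching Brownian motion started at $x>0$ and killed at $0$, Lalley and Zheng \cite{LZ15} proved that
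\begin{equation}\label{eq.LZ}
\Prob^x(N=k)\sim\frac{3\sigma x}{2\sqrt{6\pi}}\,k^{-5/2},
\end{equation}
in accordance with a conjecture of J.~Ding. They assumed that the generating function of $L$ continues analytically well beyond the unit disk and satisfies a condition on complex zeros, and they asked what hypotheses are really needed.

Later work on the critical case has gone in several directions. Hou, Ren and Song \cite{HRS24} treated the maximum and the extinction time for L\'evy processes on the half-line, and Powell \cite{P19} treated branching diffusions in bounded domains. Angel, Hutchcroft and J\'arai \cite{AHJ21} and Berestycki, Hutchcroft and Jego \cite{BHJ23} obtained tail estimates for the number of particles that reach a point or a ball.

The local results of \cite{M13} and \cite{LZ15} depend on translation invariance in one dimension. It yields an autonomous ordinary differential equation, by means of which $\E s^N$ is continued to a region where the theorem of Flajolet and Odlyzko \cite{FO90} applies. No such equation is available in a general domain. The local limit theorems known for population sizes \cite{KNS66,DS76,V81,NV06,XZ26} are likewise tied to particular models.

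This paper will show that neither symmetry nor a scaling limit is needed. Let the motion and the domain be arbitrary, and suppose only that $\Prob^x(\tau>k)$ is comparable to a regularly varying function of index $-\alpha<0$. We will prove in Theorem~\ref{thm.main} that if $L$ has a finite moment of order greater than $2+\alpha$, then
\begin{equation}\label{eq.intro}
\Prob^x(N=k)\asymp\frac{\Prob^x(\tau>k)}{k^2}.
\end{equation}
There is also a converse, and an upper bound that requires no assumption on the tail of $\tau$. Moreover, we will show that
\[
\Prob^x(N=k)\sim\Prob^x(N^\circ=k),
\]
where $N^\circ$ is the number of killed particles for double-or-nothing branching at rate $\sigma^2$. This holds even if the ratio of the two sides of \eqref{eq.intro} does not converge. For Brownian motion in a cone whose positive harmonic function $V$ is homogeneous of degree $p$, we will prove in Theorem~\ref{thm.cone} that
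\[
\Prob^x(N=k)\sim C_D\,\sigma^p\,V(x)\,k^{-2-p/2}.
\]
The half-line is the case $p=1$.

These results will be deduced from three theorems about the number of particles of a branching Markov chain whose types lie in a given set. In each of them the constants depend on the offspring distribution alone. Theorem~\ref{thm.delta} states that under an exponential moment, $\E s^N$ \emph{always} continues to a region of Flajolet--Odlyzko type. Theorem~\ref{thm.local} bounds $\Prob(N=k)$ and its increments by truncated moments of $N$. Theorem~\ref{thm.mono} shows that in the critical case $\Prob(N=k)$ is asymptotically a completely monotone function, determined by the first two moments of $L$.

The method starts from the observation that motion acts on generating functions by averaging. An inequality between a convex and a concave functional therefore has to be checked only at reproduction events. This is the principle behind invariant convex sets for parabolic systems \cite{W75}. Our concave functional comes from a strict form of the Schwarz--Pick inequality, which is stable under a small tilt of the unit disk about the point $1$. We also use two classical devices: comparison with linear fractional generating functions, as in \cite{NV06}, and size-biasing along a spine \cite{LPP95}.

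\section{Construction and an Induction Principle}\label{sec.construction}

A \emph{branching Markov chain} is specified by a measurable space of types, a Markov kernel $Q$, and an offspring distribution that depends measurably on the type. It starts from one particle, whose type has law $\pi$. A particle of type $x$ has $L=L_x$ children, and given $L$ their types are independent with law $Q(x,\cdot)$. We write $\Psi(\zeta)=\E\zeta^L$ and $m=\E L$, suppressing $x$. Fix a measurable set $A$ of types, and let $N\le\infty$ be the number of particles, in all generations, whose types lie in $A$.

Throughout sections~\ref{sec.construction}--\ref{sec.critical} we assume that there are constants $\beta\ge2$, $B<\infty$ and $\delta\in(0,1)$ such that the following hold for every type.
\begin{itemize}
\item[(H1)] $\E L^\beta\le B$.
\item[(H2)] The set $J=\{j:\Prob(L=j)\ge\delta\}$ contains an integer $j\ge2$, and the differences of its elements have greatest common divisor $1$.
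\end{itemize}
By (H1) there are only finitely many possibilities for $J$. The letters $c,C$ denote positive constants that depend only on $\beta,B,\delta$ and on the exponents named in the statement at hand. They never depend on $Q$, $A$ or $\pi$. The relation $f(k)\asymp g(k)$ means that the ratio is bounded away from $0$ and $\infty$ for large $k$; its implied constants may depend on the process.

Let $N_d$ be the part of the count that comes from generations $0,\dots,d-1$, so that $N_0=0$ and $N_d\uparrow N$. By a \emph{functional} we mean a real function $F(d,\pi)$ such that $F(0,\pi)=0$ and $F(d,\delta_x)$ is measurable in $x$. It is \emph{convex} if
\[
F(d,\pi)\le\int F(d,\delta_x)\,\pi(dx),
\]
\emph{concave} if the reverse inequality holds, and \emph{linear} if both do. If $f$ is bounded and $f(0)=0$, then $\E^\pi f(N_d)$ is linear for real $f$, and $|\E^\pi f(N_d)|$ is convex for complex $f$. When discussing functionals we write $N$ for $N_d$.

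A \emph{branching step} is the passage from $(d,Q(x,\cdot))$ to $(d+1,\delta_x)$. Quantities evaluated at the first pair carry a bar, and those evaluated at the second do not. With $\iota=\mathbf 1_A(x)$, a branching step is described by
\begin{equation}\label{eq.step}
N=\iota+\bar N_1+\dots+\bar N_L,\qquad \E s^N=s^\iota\,\Psi(\E s^{\bar N}),
\end{equation}
where the $\bar N_i$ are independent copies of $\bar N$, independent of $L$. Induction on $d$ gives the following principle.

\begin{lemma}\label{lem.induction}
Let $F$ be a convex functional and $G$ a concave one. If $\bar F\le\bar G$ implies $F\le G$ at every branching step, then $F\le G$ for all $(d,\pi)$.
\end{lemma}

\section{Invariant Disks and Analytic Continuation}

We begin with a Schwarz--Pick inequality with a remainder.

\begin{lemma}\label{lem.pick}
For $|\zeta|\le1$,
\[
1-|\Psi(\zeta)|^2\ge|\Psi'(\zeta)|(1-|\zeta|^2)+c|1-\zeta|^2.
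\]
\end{lemma}

\begin{proof}
Put $r=|\zeta|$ and let $L'$ be an independent copy of $L$. Then
\begin{equation}\label{eq.var}
1-|\Psi(\zeta)|^2=\E(1-r^{2L})+\tfrac12\E|\zeta^L-\zeta^{L'}|^2 .
\end{equation}
For $j\ge1$ we have
\[
1-r^{2j}-jr^{j-1}(1-r^2)=\frac{1-r^2}{2}\sum_{i=0}^{j-1}(r^i-r^{j-1-i})^2 .
\]
This is nonnegative, and it is at least $3/16$ if $j\ge2$ and $r\le1/2$. So the first term on the right of \eqref{eq.var} is at least $|\Psi'(\zeta)|(1-r^2)$, with $3\delta/16$ to spare when $r\le1/2$. For $1/2\le r\le1$ we use the second term. The continuous function
\[
\sum_{j,j'\in J}\Big|\frac{\zeta^j-\zeta^{j'}}{1-\zeta}\Big|^2
\]
has no zero in this annulus, by (H2), and so it is bounded below there.
\end{proof}

For $s\ne1$ and a small constant $\eta\in(0,1)$, write $z=1-s$ and define
\[
\rho_s(\zeta)=1-|\zeta|^2+\eta|z|\Re\frac{1-\zeta}{z}.
\]
This is a concave function of $\zeta$ that vanishes at $1$, and $\rho_s(\zeta)\le3|1-\zeta|$ for $|\zeta|\le1$. The set $\{\rho_s\ge0\}$ is a disk close to the unit disk, tilted about $1$ toward $s$. Since $1-sw=(1-w)+zw$,
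\begin{equation}\label{eq.mult}
\begin{aligned}
\rho_s(sw)&=\rho_s(w)+(1-|s|^2)|w|^2+\eta|z|\Re w\\
&\ge\rho_s(w)+(1-|s|^2)|w|^2+\tfrac12\eta|z|\,(1-|1-w|^2).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem.tilt}
For a suitable constant $\eta>0$, and all $|\zeta|\le1$, $|s|\le1$, $s\neq 1$ and $\iota\in\{0,1\}$,
\[
\rho_s(s^\iota\Psi(\zeta))\ge|\Psi'(\zeta)|\,\rho_s(\zeta)+c\big(|1-\zeta|^2+\iota|1-s|\big).
\]
\end{lemma}

\begin{proof}
Since $|\Psi''|\le B$ in the closed disk, both $1-\Psi(\zeta)$ and $|\Psi'(\zeta)|(1-\zeta)$ are within $B|1-\zeta|^2$ of $m(1-\zeta)$. Lemma~\ref{lem.pick} therefore gives
\begin{equation}\label{eq.tilt0}
\rho_s(\Psi(\zeta))\ge|\Psi'(\zeta)|\,\rho_s(\zeta)+c|1-\zeta|^2
\end{equation}
for every complex $s\ne1$ and all small $\eta$, with $c$ independent of $\eta$. For $\iota=1$ apply \eqref{eq.mult} to $w=\Psi(\zeta)$, use $|1-w|\le B|1-\zeta|$, and decrease $\eta$ if necessary.
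\end{proof}

\begin{theorem}\label{thm.delta}
Assume in addition that $\E(1+\delta)^L\le B$ for every type. There is a constant $\kappa>0$, depending only on $B$ and $\delta$, such that $\E s^N$ extends from the open unit disk to an analytic function, bounded by $2$, on
\[
\Delta=\{s:|s|^2-1<\kappa|1-s|\}=\{1+re^{i\theta}:0<r<\kappa-2\cos\theta\}.
\]
\end{theorem}

The open set $\Delta$ contains every point of the closed unit disk other than $1$, and near $1$ it contains a sector of opening greater than $\pi$. It therefore contains a region of the kind required in \cite{FO90}.

\begin{proof}
If $\rho_s(\zeta)\ge0$ then $|\zeta|^2-1\le\eta|1-\zeta|$, and so $|\zeta|\le1+\eta$. Take $\eta\le\delta/2$, so that $\Psi,\Psi',\Psi''$ are bounded by $C$ on this disk. We claim that for small $\eta$,
\begin{equation}\label{eq.invariant}
\rho_s(\zeta)\ge0\quad\Longrightarrow\quad\rho_s(\Psi(\zeta))\ge c|1-\zeta|^2,
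\end{equation}
with $c$ independent of $\eta$. For $|\zeta|\le1$ this follows from \eqref{eq.tilt0}. If $|\zeta|>1$, the point $\zeta_0=\zeta/|\zeta|$ is within $\eta|1-\zeta|/2$ of $\zeta$. Put
\[
W(\zeta)=1-|\Psi(\zeta)|^2-m(1-|\zeta|^2).
\]
The gradient of $W$ vanishes at $1$, so it is at most $C|1-\zeta|$ on the segment from $\zeta_0$ to $\zeta$. Also $W(\zeta_0)\ge c|1-\zeta_0|^2$ by Lemma~\ref{lem.pick}. Hence $W(\zeta)\ge c|1-\zeta|^2$ if $\eta$ is small. Since
\[
\rho_s(\Psi(\zeta))\ge m\rho_s(\zeta)+W(\zeta)-C\eta|1-\zeta|^2,
\]
the claim follows.

Let $\kappa=\eta/8$ and $s\in\Delta$. If $\rho_s(\zeta)\ge0$, then $w=\Psi(\zeta)$ satisfies $|w|\le2$ and $|1-w|\le C|1-\zeta|$. By \eqref{eq.mult} and \eqref{eq.invariant}, for small $\eta$,
\[
\rho_s(sw)\ge c|1-\zeta|^2-4\kappa|z|+\tfrac12\eta|z|-C\eta|1-\zeta|^2\ge0 .
\]
Thus the disk $\{\rho_s\ge0\}$ contains $1$ and is preserved by the maps $\zeta\mapsto s^\iota\Psi(\zeta)$ and by averaging. By \eqref{eq.step} and induction, each $\E s^{N_d}$ extends to an analytic function on $\Delta$ whose value at $s$ lies in that disk. These functions are bounded by $2$ and converge for $|s|<1$. Since $\Delta$ is connected, Vitali's theorem completes the proof.
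\end{proof}

No exponential moment will be assumed from now on.

\section{Truncated Moments}\label{sec.moments}

Fix $t\in(0,1]$, put $Y=\min(1,tN)$, and define the linear functionals
\[
h_a=h_a(t)=\E Y^a .
\]
Lemma~\ref{lem.tilt} will produce bounds in terms of $h_1$. When $N$ has finite mean, $h_1$ is dominated by small values of $N$ and is far larger than the tail. The purpose of this section is to pass from $h_1$ to $h_a$ with $a>1$.

At a branching step let $Z,Z'$ be independent random variables, each equal to $\iota t$ with probability $1/2$ and distributed as $\bar Y$ otherwise. Put
\[
M_a=\E Z^a=\tfrac12(\bar h_a+\iota t^a),\qquad S_a=\E\big[(Z\wedge Z')(Z\vee Z')^{a-1}\big].
\]
Since $Y=\min(1,\iota t+\bar Y_1+\dots+\bar Y_L)$, hypotheses (H1) and (H2) give
\begin{equation}\label{eq.hM}
cM_a\le h_a\le CM_a\qquad(1\le a\le\beta).
\end{equation}
We will also use the bound
\begin{equation}\label{eq.product}
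M_{a_1}\cdots M_{a_r}\le S_a\qquad\text{if } r\ge2,\quad a_i\ge1,\quad a_1+\dots+a_r\ge a\ge1 .
\end{equation}
The inequality $M_aM_b\le M_{a+b}$ reduces this to the case $r=2$, and then it holds because $Z^{a_1}Z'^{a_2}\le(Z\wedge Z')(Z\vee Z')^{a-1}$.

\begin{lemma}\label{lem.gain}
For $a>1$, at every branching step,
\[
h_a\ge m\bar h_a+cS_a-CS_{a+1}.
\]
\end{lemma}

\begin{proof}
Let $y_0,\dots,y_L\in[0,1]$ have sum $\Sigma$. Choose two indices $i\ne j$, put $c_0=\min(1,a-1)$, and set
\[
G=\sum_l y_l^a+c_0(y_i\wedge y_j)(y_i\vee y_j)^{a-1},\qquad \Lambda=\sum_{l\ne l'}y_l^ay_{l'} .
\]
We claim that
\begin{equation}\label{eq.pointwise}
\min(1,\Sigma)^a\ge G-4\Lambda .
\end{equation}
Since $(1+x)^a\ge1+x^a+(a-1)x$ on $[0,1]$, we have $G\le\Sigma^a$. This settles the case $G\le1$. If $G>1$, then $\Sigma>1$. With $T=\Sigma-\max_ly_l$ we have $G\le1+2T$ and $\Lambda\ge T\sum_ly_l^a\ge TG/2\ge T/2$, and \eqref{eq.pointwise} follows. It remains true if the last term of $G$ is omitted, also when $L=0$.

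Now take $y_0=\iota t$ and $y_l=\bar Y_l$ for $l\geq 1$. Apply \eqref{eq.pointwise} with the pair $(0,1)$ and with the pair $(1,2)$, omitting the pair when $L<2$. Average the two results and take expectations. The sum $\sum_l y_l^a$ contributes $m\bar h_a+\iota t^a$. Since $\Prob(L\ge2)\ge\delta$, the pair terms together with $\iota t^a$ contribute at least $cS_a$. Finally, $\E\Lambda\le CM_aM_1\le CS_{a+1}$.
\end{proof}

\begin{proposition}\label{prop.raise}
Let $2\le j\le\beta$. Let $F$ be a convex functional such that $F\le\eps h_1$ for all $(d,\pi)$, and such that at every branching step
\[
F\le m\bar F+KS_j .
\]
Then $F\le C(K+\eps)h_j$. Furthermore, if $1<a<j$ then $F\le\eps'h_a$, where $\eps'$ depends only on $\eps,K,a,j,\beta,B,\delta$ and tends to $0$ with $\eps$.
\end{proposition}

\begin{proof}
Let $1<a\le j$ and $a'=\max(1,a-1)$, and suppose that $F\le\eps_1h_{a'}$ for all $(d,\pi)$. We will show that for every $\lambda\in(0,c]$,
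\begin{equation}\label{eq.onestep}
F\le K'h_a,\qquad\text{where } K'=C\big(K\lambda^{j-a}+K\lambda+\eps_1\lambda^{-1-a}\big).
\end{equation}
Both assertions follow from finitely many applications of this. For the first, keep $\lambda$ fixed. For the second, let $\lambda$ tend to $0$ slowly with $\eps_1$.

By Lemma~\ref{lem.induction} it suffices to consider a branching step at which $\bar F\le K'\bar h_a$. Put $T=\E[Z\wedge Z';\,Z\vee Z'>\lambda]$, so that $S_b\le\lambda^{b-a}S_a+T$ for all $b\ge a$.

Suppose first that $T\le\lambda S_a$. Then $S_{a+1}\le2\lambda S_a$, and for small $\lambda$ Lemma~\ref{lem.gain} gives $h_a\ge m\bar h_a+cS_a$. Therefore
\[
F\le K'm\bar h_a+K(\lambda^{j-a}+\lambda)S_a\le K'h_a .
\]
Suppose next that $T>\lambda S_a$. By \eqref{eq.product} and Markov's inequality,
\[
\lambda M_1M_{a'}\le\lambda S_a<T\le2M_1\Prob(Z>\lambda)\le2\lambda^{-a}M_1M_a .
\]
By \eqref{eq.hM} it follows that $F\le\eps_1h_{a'}\le C\eps_1\lambda^{-1-a}h_a$. This proves \eqref{eq.onestep}.
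\end{proof}

\section{Point Probabilities: General Case}

In this section the branching may be subcritical, critical or supercritical. From now on write
\[
Y_k=\min(1,N/k),\qquad n=\lfloor\beta\rfloor,\qquad\gamma=\beta-n .
\]

\begin{theorem}\label{thm.local}
Let $0<a\le\beta-1$ and $\nu=\min(1,\beta-1-a)$. For all integers $1\le k\le l\le2k$,
\begin{align}
\Prob(N=k)&\le\frac Ck\,\E Y_k^a,\label{eq.upper}\\
|\Prob(N=l)-\Prob(N=k)|&\le\frac Ck\Big(\frac{l-k}{k}\Big)^{\nu}\,\E Y_k^a .\label{eq.holder}
\end{align}
\end{theorem}

The proof is by Fourier inversion, and uses the following estimates on a dyadic band of frequencies. Put $s=s(\theta)=e^{-1/k+i\theta}$ and $\varphi(\theta)=\E s^{N_d}$.

\begin{proposition}\label{prop.symbol}
Let $1/k\le t\le1$. For all $(d,\pi)$ and all distinct $\theta,\theta'$ in $I=[t,4t]$,
\[
t^j|\varphi^{(j)}(\theta)|\le Ch_j(t)\quad(1\le j\le n),\qquad
t^\beta\,\frac{|\varphi^{(n)}(\theta)-\varphi^{(n)}(\theta')|}{|\theta-\theta'|^\gamma}\le Ch_n(t).
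\]
\end{proposition}

\begin{proof}
Call the left sides $F_1,\dots,F_n$ and $F_{n+1}$. For fixed $\theta,\theta'$ these are convex functionals, while $\rho=\rho_{s(\theta)}(\varphi(\theta))$ is a concave functional. On $I$ we have $t/4\le|1-s|\le5t$, and hence
\begin{equation}\label{eq.rho}
\rho\le3|1-\varphi(\theta)|\le15h_1 .
\end{equation}

\emph{Step 1: the first derivative.} At a branching step $\varphi=s^\iota\Psi(\bar\varphi)$, so
\[
F_1\le|\Psi'(\bar\varphi(\theta))|\,\bar F_1+\iota t .
\]
Lemmas~\ref{lem.induction} and~\ref{lem.tilt} give $F_1\le C\rho$. In particular $|\varphi'|\le C|1-\varphi|/t$ on $I$, and by Gronwall's inequality
\begin{equation}\label{eq.harnack}
\sup_I|1-\varphi|\le C\inf_I|1-\varphi| .
\end{equation}

\emph{Step 2: a recursion for the higher derivatives.} At a branching step put $E_1=\iota t+\sup_I\bar F_1$, and $E_j=\sup_I\bar F_j$ for $2\le j\le n$. By Step 1, $E_1\le C$. We claim that for $2\le j\le n+1$,
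\begin{equation}\label{eq.recursion}
F_j\le|\Psi'(\bar\varphi(\theta))|\,\bar F_j+CR_j .
\end{equation}
Here $R_j$ is a fixed finite sum of products. Each product has at least two factors, taken with repetition from $E_1,\dots,E_{j-1}$, and the indices of its factors add up to at least $j\wedge n$.

For $j\le n$ this is the chain rule. Indeed, $\varphi^{(j)}$ equals $s^\iota\Psi'(\bar\varphi)\bar\varphi^{(j)}$ plus a linear combination of terms
\begin{equation}\label{eq.terms}
\iota^{q}s^\iota\,\Psi^{(r)}(\bar\varphi)\,\bar\varphi^{(j_1)}\cdots\bar\varphi^{(j_r)},\qquad q+j_1+\dots+j_r=j,\quad q+r\ge2,
\end{equation}
and such a term is bounded by $Ct^{-j}E_1^qE_{j_1}\cdots E_{j_r}$.

For $j=n+1$, take the increment of the formula for $\varphi^{(n)}$ between $\theta$ and $\theta'$, one factor at a time. Write $\omega=|\theta-\theta'|/t\le3$. The coefficient $s^\iota\Psi'(\bar\varphi)$ changes by at most $CE_1\omega$. So the leading term produces the first term of \eqref{eq.recursion} and the product $E_1E_n$. By (H1) the functions $\Psi^{(r)}$, $r\le n$, are bounded and $\gamma$-H\"older in the closed disk, so the coefficient $s^\iota\Psi^{(r)}(\bar\varphi)$ in \eqref{eq.terms} changes by at most $C\omega^\gamma$. Each factor $\bar\varphi^{(j_i)}$ in \eqref{eq.terms} has $j_i<n$ and changes by at most $t^{-j_i}E_{j_i+1}\omega$. This proves the claim.

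\emph{Step 3: a bound by $h_1$.} Suppose that $F_i\le C\rho$ for all $i<j$. By \eqref{eq.rho} and \eqref{eq.harnack}, $E_i\le C(|1-\bar\varphi(\theta)|+\iota t)$ for $i<j$, and so
\[
R_j\le C\big(|1-\bar\varphi(\theta)|^2+\iota t\big).
\]
This is a multiple of the remainder in Lemma~\ref{lem.tilt}. Thus \eqref{eq.recursion} and Lemma~\ref{lem.induction} give $F_j\le C\rho$. By induction, $F_j\le Ch_1$ for all $j\le n+1$.

\emph{Step 4: raising the exponent.} Let $2\le j\le n+1$, and suppose that $F_i\le Ch_i$ for all $i<j$. Then $E_i\le CM_i$ for $i<j$, and $R_j\le CS_{j\wedge n}$ by \eqref{eq.product}. Since $|\Psi'|\le m$, Proposition~\ref{prop.raise} applies to \eqref{eq.recursion} and gives $F_j\le Ch_{j\wedge n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.local}]
By bounded convergence it is enough to treat $N=N_d$. Let $\chi$ be a smooth even function that equals $1$ on $[-3,3]$, vanishes outside $[-4,4]$, and whose translates by multiples of $2\pi$ add up to $1$. Then
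\[
q(l):=l^ne^{-l/k}\,\Prob(N=l)=\frac1{2\pi i^n}\int_{\mathbb R}\chi(\theta)\varphi^{(n)}(\theta)e^{-il\theta}\,d\theta .
\]
Let $t_0$ be the power of $2$ in $[1/k,2/k)$, and put $\psi(x)=\chi(x)-\chi(2x)$. We have
\[
\chi(\theta)=\chi(\theta/t_0)+\sum_t\psi(\theta/t),
\]
where $t$ runs over the powers of $2$ in $(t_0,1]$. Split $q=q_0+\sum_tq_t$ accordingly, and put $\eps=(l-k)/k$.

For all $\theta$ we have $|\varphi^{(n)}(\theta)|\le\E N^ne^{-N/k}\le Ck^n\E Y_k^n$. Hence
\[
|q_0(k)|\le Ck^{n-1}\E Y_k^n,\qquad|q_0(l)-q_0(k)|\le C\eps k^{n-1}\E Y_k^n .
\]

Next, $f(\theta)=\psi(\theta/t)\varphi^{(n)}(\theta)$ is supported where $t\le|\theta|\le4t$. By Proposition~\ref{prop.symbol} and conjugate symmetry, it is bounded by $Ct^{-n}h_n(t)$ and has $\gamma$-H\"older constant at most $Ct^{-\beta}h_n(t)$. Its Fourier transform at $l$ is bounded by $\frac12\int|f(\theta+\pi/l)-f(\theta)|\,d\theta$. Writing $x=kt$, we obtain for $k\le l\le 2k$
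\begin{equation}\label{eq.band}
|q_t(l)|\le Ck^{-\gamma}t^{1-\beta}h_n(t)=Ck^{n-1}x^{1-\beta}\,\E\min(1,xY_k)^n .
\end{equation}
If $\eps x\le1$, we apply the same argument to $(e^{-i(l-k)\theta}-1)f(\theta)$ at frequency $k$. It follows in all cases that $|q_t(l)-q_t(k)|$ is at most $C\min(1,\eps x)\le C(\eps x)^\nu$ times the right side of \eqref{eq.band}.

Now $1-\beta+\nu\le-a$. Since $0<a<n$, summation over the geometric sequence of values of $x$ gives
\[
\sum_xx^{-a}\min(1,xY_k)^n\le CY_k^a .
\]
Therefore $|q(k)|\le Ck^{n-1}\E Y_k^a$ and $|q(l)-q(k)|\le C\eps^\nu k^{n-1}\E Y_k^a$. The theorem follows, because $|l^{-n}e^{l/k}-k^{-n}e|\le C\eps k^{-n}$.
\end{proof}

\begin{corollary}\label{cor.tail}
If $\Prob(N\ge k)$ is regularly varying of index $-\alpha$, where $0<\alpha<\beta-1$, then $\Prob(N=k)\sim\alpha\,\Prob(N\ge k)/k$.
\end{corollary}

\begin{proof}
Choose $a\in(\alpha,\beta-1)$. By Karamata's theorem \cite{BGT87}, $\E Y_k^a=O(\Prob(N\ge k))$. Averaging \eqref{eq.holder} over $k\le l<(1+\eps)k$ shows that every limit point of $k\Prob(N=k)/\Prob(N\ge k)$ is within $O(\eps^\nu)$ of $(1-(1+\eps)^{-\alpha})/\eps$. Let $\eps\to0$.
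\end{proof}

\begin{remark}\label{rem.sharp}
For $\alpha>1$ the moment threshold $\alpha+1$ cannot be lowered. Take $\max(2,\alpha)<\beta<\beta'<\alpha+1$, and a critical offspring distribution satisfying (H1) and (H2) with $\Prob(L=2^i)=2^{-i\beta'}$ for large $i$. Let $Z_j$ be its Galton--Watson process. Let $N=Z_T$, where $T$ is chosen independently with $\Prob(T=j)$ proportional to $j^{-\alpha}$, $j\geq 1$; the type of a particle is the number of generations that remain until $T$. The theorems of Kolmogorov and Yaglom \cite{AN72} and the moment bound $\E Z_j^\beta\le Cj^{\beta-1}$ give $\Prob(N\ge k)\sim\mathrm{const}\cdot k^{-\alpha}$, by dominated convergence. But $\Prob(N=k)\ge\Prob(T=1)\,k^{-\beta'}$ for $k=2^i$ large.
\end{remark}

\section{Point Probabilities: Critical Case}\label{sec.critical}

Theorem~\ref{thm.local} gives no lower bound when the tail of $N$ is known only up to constants, which is the most that can be expected in an irregular domain. The next result supplies one. Throughout this section we assume that $\beta>2$ and that $m\le1$ for every type.

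\begin{theorem}\label{thm.mono}
There is a completely monotone function $g$ on $(0,\infty)$, determined by $Q$, $A$, $\pi$ and the first two moments of the offspring distributions, such that for each $a\in(1,\beta-1)$,
\[
|\Prob(N=k)-g(k)|\le\frac{\eps_k}{k}\,\E Y_k^a\qquad\text{for all } k\geq k_0 .
\]
Here $\eps_k\to0$, and $\eps_k$ and $k_0$ depend only on $a,\beta,B,\delta$.
\end{theorem}

\begin{corollary}\label{cor.twosided}
Suppose that $\Prob(N\ge k)\asymp R(k)$, where $R$ is regularly varying of index $-\alpha$ and $0<\alpha<\beta-1$. Then
\[
\Prob(N=k)\sim g(k)\asymp R(k)/k .
\]
\end{corollary}

\begin{proof}
Choose $a$ with $\max(1,\alpha)<a<\beta-1$, so that $\E Y_k^a=O(R(k))$. Then $\Prob(N=k)=g(k)+o(R(k)/k)$, and this is $O(R(k)/k)$ by \eqref{eq.upper}. For a large fixed $M$ we have $\Prob(k\le N<Mk)\asymp R(k)$. Since $g$ is nonincreasing, this probability is at most $Mkg(k)+o(R(k))$, which gives the lower bound.
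\end{proof}

To define $g$, recall that a \emph{complete Bernstein function} is one of the form
\begin{equation}\label{eq.cbf}
v(t)=v_0+v_1t+\int_0^\infty(1-e^{-ty})g(y)\,dy ,
\end{equation}
with $v_0,v_1\ge0$ and $g$ completely monotone. This class is closed under composition, and under mixtures and pointwise limits when these are finite; see \cite[Chapters 6 and 7]{SSV12}. With $b=\Psi''(1)$, it contains the linear fractional function
\[
G(y)=\frac{my}{1+by/(2m)}=my-\tfrac12by^2+O(y^3).
\]
By (H2), $m,b\ge2\delta$. So $G$ and each of its derivatives are bounded on $[0,\infty)$, uniformly in the type.

Let $v(t)$ be the linear functional that satisfies
\[
v(t)=\iota t+G(\bar v(t))
\]
at every branching step. For each $(d,\pi)$ it is a complete Bernstein function of $t$. It increases with $d$ to a finite limit, and we let $g$ be the density in the representation \eqref{eq.cbf} of this limit. We will compare $v$ with
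\[
u(t)=\E(1-e^{-tN})\le h_1(t),\qquad\text{which satisfies}\quad 1-u=e^{-\iota t}\Psi(1-\bar u).
\]
In the next two lemmas, $o(1)$ tends to $0$ as $t\to0$, uniformly in $Q,A,d,\pi$ and in the offspring distributions allowed by our hypotheses.

\begin{lemma}\label{lem.uv}
$|u(t)-v(t)|\le o(1)\,u(t)$.
\end{lemma}

\begin{proof}
On $[0,1]$ the increasing function $1-\Psi(1-y)$ is at most $y-\delta y^2$. Since $u\le t+1-\Psi(1-\bar u)$, induction on $d$ gives $u\le\sqrt{t/\delta}$ for $t\le\delta$. Taylor expansion now shows that
\begin{equation}\label{eq.uapprox}
|u-\iota t-G(\bar u)|\le C\big(\iota t(t+\bar u)+\bar u^{\beta\wedge3}\big)\le o(1)(\iota t+\bar u^2).
\end{equation}
For $\lambda\in[1/2,3/2]$ and $y\in[0,1]$, direct computation shows that $\lambda G(y)-G(\lambda y)$ has the sign of $\lambda-1$ and absolute value at least $c|\lambda-1|y^2$. Fix $\eps\in(0,1/2)$. If $\bar v\le(1+\eps)\bar u$, then
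\[
v\le(1+\eps)\big(\iota t+G(\bar u)\big)-c\eps(\iota t+\bar u^2).
\]
By \eqref{eq.uapprox} this is at most $(1+\eps)u$ when $t$ is small. In the same way $\bar v\ge(1-\eps)\bar u$ implies $v\ge(1-\eps)u$. Apply Lemma~\ref{lem.induction}.
\end{proof}

\begin{lemma}\label{lem.uvn}
For $1<a<n$, we have $t^n|u^{(n)}(t)-v^{(n)}(t)|\le o(1)\,h_a(t)$.
\end{lemma}

\begin{proof}
Call the left side $F$. It is a convex functional, and we check the two hypotheses of Proposition~\ref{prop.raise}.

Every Bernstein function $f$ satisfies $t^j|f^{(j)}(t)|\le j!\,f(t)$. By Lemma~\ref{lem.uv}, on the interval $[t,2t]$ we therefore have
\[
|u-v|\le\eps h_1(t),\qquad t^{n+1}|(u-v)^{(n+1)}|\le Ch_1(t),
\]
where $\eps=o(1)$. Compare the $n$th derivative of $u-v$ at $t$ with its $n$th forward difference of step $\eps^{1/(n+1)}t$. This gives $F\le C\eps^{1/(n+1)}h_1=o(1)h_1$.

Next, $t^j|u^{(j)}|=\E(tN)^je^{-tN}\le Ch_j$. We show by induction that also $t^j|v^{(j)}|\le Ch_j$ for $j\le n$ and small $t$. The bound by $Ch_1$ holds for every $j\le n$, since $v\le2h_1$. If $j\ge2$ and the assertion holds for the lower orders, then the chain rule, \eqref{eq.product} and the bound $0\le G'\le m$ give
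\[
t^j|v^{(j)}|\le m\,t^j|\bar v^{(j)}|+CS_j ,
\]
and Proposition~\ref{prop.raise} completes the induction.

Finally, apply the chain rule to $u^{(n)}$ and $v^{(n)}$. The coefficients of $\bar u^{(n)}$ and $\bar v^{(n)}$ are $e^{-\iota t}\Psi'(1-\bar u)$ and $G'(\bar v)$, and both are within $CM_1$ of $m$. All other terms are products of the form \eqref{eq.terms}. By \eqref{eq.product},
\[
t^n|u^{(n)}-m\bar u^{(n)}|+t^n|v^{(n)}-m\bar v^{(n)}|\le CS_n .
\]
Thus $F\le m\bar F+CS_n$, and the second assertion of Proposition~\ref{prop.raise} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.mono}]
Pointwise convergence of Bernstein functions implies convergence of their derivatives, so Lemma~\ref{lem.uvn} persists in the limit $d\to\infty$. If $N=0$ almost surely then $g=0$, and there is nothing to prove. Otherwise let $k\to\infty$ along any sequence, allowing the branching Markov chain to change with $k$. Put $H=\E Y_k^a$ and
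\[
f_k(x)=\frac kH\,\Prob(N=\lfloor kx\rfloor),\qquad g_k(x)=\frac kH\,g(kx).
\]
It suffices to find a subsequence along which $f_k(1)-g_k(1)\to0$.

By Theorem~\ref{thm.local} and the Arzel\`a--Ascoli theorem, we may assume that $f_k$ converges, locally uniformly on $(0,\infty)$, to a continuous function $f$. Fix $\lambda>0$. Since $a<n$, the ratio $x^ne^{-\lambda x}/\min(1,x)^a$ tends to $0$ as $x\to0$ and as $x\to\infty$. Very small and very large values of $N/k$ are therefore negligible, and
\[
H^{-1}\,\E\big[(N/k)^ne^{-\lambda N/k}\big]\longrightarrow\int_0^\infty x^ne^{-\lambda x}f(x)\,dx<\infty .
\]
Apply Lemma~\ref{lem.uvn} with $t=\lambda/k$, noting that $h_a(t)\le\max(1,\lambda)^aH$. It shows that $\int x^ne^{-\lambda x}g_k(x)\,dx$ has the same limit. By the continuity theorem for Laplace transforms, the measures $x^ng_k(x)\,dx$ converge vaguely to $x^nf(x)\,dx$. Since each $g_k$ is monotone and $f$ is continuous, $g_k(1)\to f(1)$.
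\end{proof}

\section{The Number of Killed Particles}

We return to the setting of the introduction. Let $\xi$ be a Hunt process, and let $D$ be an open set whose exit time $\tau$ is almost surely finite from every starting point. Particles branch at rate $1$, the offspring distribution has mean $1$ and variance $\sigma^2>0$, and $N$ is the number of particles killed on leaving $D$. Let $N^\circ$ be the corresponding number when particles branch at rate $\sigma^2$ and have $0$ or $2$ offspring with equal probability. No aperiodicity assumption is needed in continuous time.

\begin{theorem}\label{thm.main}
Assume that $\E L^\beta<\infty$, where $\beta\ge2$, and let $x\in D$.
\begin{itemize}
\item[(a)] There is a constant $C$, depending only on $\beta$ and the offspring distribution, such that for all $k\ge1$,
\[
\Prob^x(N=k)\le\frac C{k^2}\,\E^x\min\Big(1,\frac{1+\tau}k\Big)^{\beta-2}.
\]
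\item[(b)] Let $R$ be regularly varying of index $-\alpha$, where $0<\alpha<\beta-2$. Then
\[
\Prob^x(\tau>k)\asymp R(k)\qquad\text{if and only if}\qquad\Prob^x(N=k)\asymp R(k)/k^2 .
\]
\item[(c)] If the equivalent conditions of (b) hold, then there is a completely monotone function $g$ such that
\[
\Prob^x(N=k)\sim\Prob^x(N^\circ=k)\sim g(k).
\]
\end{itemize}
\end{theorem}

Now let $\xi$ be standard Brownian motion in a Euclidean space. Let $D$ be the half-line, or an open cone over a connected proper subdomain of the unit sphere with Lipschitz boundary. Such a cone carries a positive harmonic function $V$ that vanishes on $\partial D$ and is homogeneous of some degree $p>0$. We will use two consequences of the series expansions of DeBlassie \cite{D87} and Ba\~nuelos and Smits \cite{BS97}. First, with a suitable normalization of $V$,
\begin{equation}\label{eq.cone}
\Prob^x(\tau>t)\sim V(x)\,t^{-p/2}\qquad\text{as } t\to\infty .
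\end{equation}
Second, the conditional law of $\xi_t/\sqrt t$ given $\tau>t$ converges in total variation to the probability measure $\mu$ with density proportional to $V(y)e^{-|y|^2/2}$.

\begin{theorem}\label{thm.cone}
There is a constant $C_D\in(0,\infty)$, depending only on the cone, such that if $\E L^\beta<\infty$ for some $\beta>2+p/2$, then for every $x\in D$,
\[
\Prob^x(N=k)\sim C_D\,\sigma^p\,V(x)\,k^{-2-p/2}.
\]
\end{theorem}

For a planar wedge of angle $\theta$ the exponent is $2+\pi/(2\theta)$. Theorem~\ref{thm.main} gives the same order of magnitude in any domain that lies between two translates of a cone, however rough its boundary, for starting points in the smaller cone. Remark~\ref{rem.sharp} shows that the moment threshold behind these theorems is the right one for general branching Markov chains. We do not claim that it is optimal for a given motion in continuous time.

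\subsection{The size-biased count}

Run a single particle along a path of $\xi$ until time $\tau$. At the times of an independent Poisson process of rate $1$, start a \emph{family} of $\hat L-1$ independent branching processes from its current position. The family sizes are independent, with $\Prob(\hat L=j)=j\Prob(L=j)$, so that $\E(\hat L-1)=\sigma^2$. Let $N^*_t$ be the number of killed particles in the families started before time $t\wedge\tau$, and put $N^*=1+N^*_\infty$. The many-to-one lemma (see \cite{LPP95} and \cite[Section 2]{M13}) states that
\begin{equation}\label{eq.spine}
\E^x[Nf(N)]=\E^xf(N^*)\qquad\text{for all } f\ge0 .
\end{equation}
In particular $\E^xN=1$. Write $T_k=\min(1,(1+\tau)/k)$.

\begin{proposition}\label{prop.spine}
For all $x\in D$, $k\ge1$ and $\eps\in(0,1]$,
\begin{align}
\E^x\min(1,N^*/k)^q&\le C\,\E^xT_k^q&&(0\le q\le\beta-1),\label{eq.s1}\\
\E^x\min(1,N^*_{\eps k}/k)^q&\le C\,\E^x\big[\min(\eps,\tau/k)\,T_k^{q-1}\big]&&(1<q\le\beta-1),\label{eq.s2}\\
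\Prob^x(N^*>ck)&\ge c\,\Prob^x(\tau>k).\label{eq.s3}
\end{align}
The constants depend only on $q$ and the offspring distribution.
\end{proposition}

\begin{proof}
Since $\E[N^*\mid\xi]=1+\sigma^2\tau$, Jensen's inequality gives \eqref{eq.s1} for $q\le1$. Let $q>1$, and assume \eqref{eq.s1} for the exponent $q-1$. By \eqref{eq.spine}, for every $y\in D$,
\begin{equation}\label{eq.Yq}
\E^yY_k^q\le k^{-1}\E^y[NY_k^{q-1}]\le Ck^{-1}\,\E^yT_k^{q-1}.
\end{equation}
Give a family with $j$ killed particles the weight $\min(1,j/k)$. For a family started at $y$, the weight has mean at most $\sigma^2/k$ and $q$th moment at most $\E\hat L^q\,\E^yY_k^q$. Note that $\E\hat L^q=\E L^{q+1}<\infty$.

Let $W$ be the total weight of the families started before time $\eps k\wedge\tau$, so that $\min(1,N^*_{\eps k}/k)\le W$. Given $\xi$, this is a compound Poisson variable, and Rosenthal's inequality gives
\[
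\E[W^q\mid\xi]\le C\min(\eps,\tau/k)^q+\frac Ck\int_0^{\eps k\wedge\tau}\E^{\xi_s}T_k^{q-1}\,ds .
\]
By the Markov property, $\E^x[\E^{\xi_s}T_k^{q-1};\,s<\tau]\le\E^x[T_k^{q-1};\,s<\tau]$. Taking expectations proves \eqref{eq.s2}. On the event $\{\tau\le k\}$ we have $N^*=1+N^*_k$, and on its complement $T_k=1$. So \eqref{eq.s2} with $\eps=1$ implies \eqref{eq.s1} for the exponent $q$, and the induction is complete.

To prove \eqref{eq.s3}, let $U=\{y:\Prob^y(N^*>k)\ge1/2\}$. Let $E$ be the event that some family is started at a point of $U$. The Markov property at the first such time gives $\Prob^x(E)\le2\Prob^x(N^*>k)$. For $y\notin U$,
\[
\E^yY_k\ge k^{-1}\E^y[N;\,N\le k]=k^{-1}\Prob^y(N^*\le k)\ge\frac1{2k},
\]
so a family started at $y$ has mean weight at least $\Prob(\hat L\ge2)/(2k)$.

Let $E'$ be the event that $E$ fails, that $\tau>k$, and that the Poisson process has at least $k/2$ points in $[0,k]$. Condition on $\xi$ and on the Poisson times. On $E'$ the total weight is a sum of independent variables in $[0,1]$, and its mean is at least $c$. By the Paley--Zygmund inequality it exceeds $c/2$ with probability bounded below. Hence $\Prob^x(E')\le C\Prob^x(N^*>ck)$. Finally, $\Prob^x(E)+\Prob^x(E')\ge c\,\Prob^x(\tau>k)$, because the Poisson process is independent of $\xi$.
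\end{proof}

\subsection{Proof of Theorem~\ref{thm.main}}

We first represent $N$ and $N^\circ$ as counts of the kind considered in section~\ref{sec.construction}. In both processes, raise the branching rate to $1+\sigma^2$ by adding events at which a particle has exactly one child. This changes neither count. Each of the two new offspring distributions gives positive mass to $0$, to $1$, and to some integer $j\ge2$, so (H1) and (H2) hold. Both have mean $1$ and variance $\sigma^2/(1+\sigma^2)$.

Let the type of a particle be its position at the end of its life, or $\dagger$ if it leaves $D$ before then. Give all descendants of a particle of type $\dagger$ a further type $\partial$, and put $A=\{\dagger\}$. The two resulting chains have the same $Q$, $A$ and $\pi$. Consequently Theorem~\ref{thm.mono} assigns the same function $g$ to both.

Part (a) follows from \eqref{eq.upper} with $a=\beta-1$, together with \eqref{eq.spine} and \eqref{eq.s1}:
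\[
\Prob^x(N=k)\le\frac Ck\,\E^xY_k^{\beta-1}\le\frac C{k^2}\,\E^x\min(1,N^*/k)^{\beta-2}\le\frac C{k^2}\,\E^xT_k^{\beta-2}.
\]

For the rest of the proof put $q=\beta-1>\alpha$. Suppose that $\Prob^x(\tau>k)\asymp R(k)$. Then $\E^xT_k^q=O(R(k))$ by Karamata's theorem, and \eqref{eq.s1} and \eqref{eq.s3} give
\begin{equation}\label{eq.startail}
\Prob^x(N^*>k)\asymp R(k).
\end{equation}
For a large fixed $M$ it follows that $\Prob^x(k\le N^*\le Mk)\asymp R(k)$. Hence
\[
\Prob^x(N\ge k)=\E^x[1/N^*;\,N^*\ge k]\asymp R(k)/k .
\]
The same holds for $N^\circ$; the change of branching rate affects only the constants in Proposition~\ref{prop.spine}. Since $1+\alpha<\beta-1$, Corollary~\ref{cor.twosided} applies to both counts. This proves (c) and the forward implication in (b).

Conversely, suppose that $\Prob^x(N=k)\asymp R(k)/k^2$. Multiplying by $k$ and summing gives \eqref{eq.startail}. Then $\Prob^x(\tau>k)=O(R(k))$ by \eqref{eq.s3}. By \eqref{eq.s1} and Karamata's theorem, for each fixed $\eps\in(0,1)$ and all large $k$,
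\[
\Prob^x(N^*>k)\le C\,\E^xT_k^q\le C\,\Prob^x(1+\tau>\eps k)+C'\eps^{q-\alpha}R(k),
\]
where $C'$ does not depend on $\eps$. For small $\eps$ the last term is less than half the left side. Since $R(\eps k)\asymp R(k)$, this gives the lower bound on $\Prob^x(\tau>k)$. \qed

\subsection{Proof of Theorem~\ref{thm.cone}}

By \eqref{eq.cone} and Theorem~\ref{thm.main}(c), we may replace $N$ by $N^\circ$. By Brownian scaling, branching at rate $\sigma^2$ from $x$ gives the same count as branching at rate $1$ from $\sigma x$, and $V(\sigma x)=\sigma^pV(x)$. So it suffices to treat double-or-nothing branching at rate $1$.

For $0<z<1$, the function $w(y,z)=\E^y[1-(1-z)^N]$ solves $\Delta w=w^2$ in $D$, with boundary value $z$. This problem has only one bounded nonnegative solution. Indeed, the positive part of the difference of two solutions is bounded and subharmonic and vanishes on $\partial D$, and $\tau$ is almost surely finite. Consequently $kw(\sqrt k\,y,\lambda/k)$ does not depend on $k>\lambda$. Neither does its derivative in $\lambda$, which by \eqref{eq.spine} is
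\[
\E^{\sqrt k\,y}(1-\lambda/k)^{N^*-1}.
\]
Therefore, under $\Prob^{\sqrt k\,y}$, the variable $N^*/k$ converges in law to a random variable $Z_y$ with values in $[0,\infty]$.

Fix $\eps\in(0,1)$ and write $N^*=N^*_{\eps k}+N'$. If $\tau\le\eps k$ then $N'=1$. Apply the Markov property at time $\eps k$, together with \eqref{eq.cone} and the convergence to $\mu$. For all $a\in(0,1)$ outside a countable set, this gives
\[
\lim_{k\to\infty}\frac{k^{p/2}\,\Prob^x(N'>ak)}{V(x)}=\Gamma_\eps(a):=\eps^{-p/2}\int\Prob(Z_{\sqrt\eps\,y}>a)\,\mu(dy).
\]
The limit does not depend on $x$. Next take $q=2+p/2$ in \eqref{eq.s2}, which is allowed because the offspring distribution is now bounded. We obtain
\[
\Prob^x\big(N^*_{\eps k}>(1-a)k\big)\le C(1-a)^{-q}\eps\,\E^xT_k^{q-1}\le C_x(1-a)^{-q}\eps\,k^{-p/2}.
\]
Let $\Gamma^+(x)$ and $\Gamma^-(x)$ be the upper and lower limits of $k^{p/2}\Prob^x(N^*>k)/V(x)$. Since $N'\le N^*$, the last two displays show that for all $x,x'\in D$,
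\[
\Gamma^+(x)\le\Gamma_\eps(a)+C_x'(1-a)^{-q}\eps,\qquad\Gamma_\eps(a)\le a^{-p/2}\,\Gamma^-(x').
\]
Let $\eps\to0$ along a sequence, and then let $a\uparrow1$ outside the exceptional sets. This gives $\Gamma^+(x)\le\Gamma^-(x')$. So all these limits equal one constant $\Gamma$, which is positive and finite by \eqref{eq.startail}. In other words,
\[
\sum_{l>k}l\,\Prob^x(N=l)\sim\Gamma\,V(x)\,k^{-p/2}.
\]
By Theorem~\ref{thm.main}(c) we may replace $\Prob^x(N=l)$ here by the nonincreasing function $g(l)$. Comparing $g(k)$ with the sums over $(1-\eps)k<l\le k$ and over $k<l\le(1+\eps)k$, and letting $\eps\to0$, we find that
\[
g(k)\sim\tfrac12p\,\Gamma\,V(x)\,k^{-2-p/2}.
\]
This is the assertion, with $C_D=p\Gamma/2$. \qed

\end{document}
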